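\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\V}{\mathcal V}
\newcommand{\Yh}{\hat Y}
\newcommand{\Oc}{{\Omega^c}}
\newcommand{\Cl}{C_{\rm link}}

\begin{document}

\title{Approximate Max-Flow Min-Cut Theorems for Relay Networks with Arbitrary Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multicast capacity of a Gaussian relay network is within a constant gap of its min-cut. We ask for which other channels such a theorem holds. To every memoryless channel $W$ with finite input alphabet we attach a single-letter quantity $\sigma(W)$. If the receivers of a network observe functions of the inputs through independent channels, then the min-cut under independent inputs is achievable up to a loss of $\sigma(W)$ per receiver. Our main result is a matching converse, valid for all codes. For every $W$, there are unicast networks built from $N$ copies of $W$, noiseless receivers, and a bounded number of erasure channels that lose $N(\sigma(W)-\epsilon)-2$ bits. Hence a family of channels containing the erasure channels admits a constant gap per noisy receiver if and only if $\sigma$ is bounded on it. We then show that structured codes avoid this loss in additive relay networks with interference, where outgoing links are orthogonal. For arbitrary real noise, we characterize their capacity within a gap that depends only on the topology. For arbitrary noise over a finite field and nested channel gains, we find their capacity exactly.
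\end{abstract}

\section{Introduction}

The multicast capacity of a wired network is its min-cut \cite{ACLY}. The same is true of linear deterministic networks \cite{ADT}, and of erasure networks whose destinations learn the erasure locations \cite{Dana}. No such formula can be expected for general noisy networks, since even a Gaussian relay network can have a capacity that is not a computable number \cite{Wyd}. Approximation has been the most useful substitute. Avestimehr, Diggavi, and Tse \cite{ADT} proved that the cut-set bound of a Gaussian network is achievable up to a constant number of bits per antenna. Noisy network coding \cite{NNC} and distributed decode-forward \cite{DDF} lowered the constant. Nam, Chung, and Lee \cite{NCL} obtained a constant gap with nested lattice codes for Gaussian \emph{relay networks with interference}, in which a node has orthogonal outgoing links and hears the sum of its incoming signals. They also found the capacity of a scalar finite-field counterpart.

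These results leave open which channels admit a constant-gap theorem, and what the constant is. Several converses are known. Kang and Ulukus \cite{KU} found the capacity of a diamond network with one noisy and one noiseless relay, and showed that it can be below the cut-set bound. The results of Courtade and \"Ozg\"ur \cite{CO} and Wu and \"Ozg\"ur \cite{WO} show that the Gaussian gap grows linearly with the network size, although the constants do not match those of the coding theorems. For non-Gaussian additive noise, capacity is at least that for Gaussian noise of the same variance \cite{SA}, but this bound can be arbitrarily weak.

We determine the worst-case gap per receiver for every finite-input memoryless channel. Suppose a relay observes $S$ through $W$, receives $Y$, and forwards a description $\Yh$. It discards $I(S;Y|\Yh)$ bits of signal and forwards $I(Y;\Yh|S)$ bits of noise. The quantity $\sigma(W)$ balances these two losses, and a short evaluation of noisy network coding shows that no receiver costs more. We prove that in the worst case no code does better.

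The difficulty is that a code may put redundancy into $S$, which the relay can use to remove noise. The schemes of \cite{DDF,NCL,KU} all do so. In work on oblivious relays \cite{SSSK,EZCS}, where compression is optimal, this is forbidden by assumption. We instead construct a network in which such redundancy is too expensive for any code. Its last stage is the diamond of \cite{KU}. Its first stage uses a tight cut to bound a total correlation, an idea that also appears in \cite{Wyd}. Our additional step uses exchangeable erasure observations to turn a total correlation comparable to the gap into a redundancy that is an arbitrarily small fraction of the gap.

We next return to the networks of \cite{NCL} and show that they escape this converse for every additive noise. No density or moment is required, and $\sigma$ may be arbitrarily large. Up to a constant determined by the topology, their multicast capacity depends on the noise only through the capacities of the individual links. The code is a layered form of the linear hashing of K\"orner and Marton \cite{KM}, and it builds on computation coding \cite{NG,LFPNG}.

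Section \ref{sec:model} gives the model. Section \ref{sec:general} determines the worst-case gap for general networks. Sections \ref{sec:real} and \ref{sec:finite} treat networks with interference over the reals and over finite fields. Section \ref{sec:concl} lists what remains open.

\section{Relay networks with independent noise}\label{sec:model}

\subsection{System model and notation}

Logarithms are binary, and $h_2$ is the binary entropy function. A network has a finite node set $\V$, a source $s$, and a set $D$ of destinations. A cut is a set $\Omega\subset\V$ that contains $s$ and misses some destination. The set of cuts is $\Gamma$.

In a \emph{general network}, node $u$ sends $X_u$ from a finite alphabet, and each node owns finitely many \emph{receivers}. Receiver $i$ is specified by a function $\varphi_i$ and a channel $W_i$, and its output is
\[
Y_i\sim W_i(\cdot\,|S_i),\qquad S_i=\varphi_i(X_\V).
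\]
Each $W_i$ has a finite input alphabet and a standard Borel output alphabet. The channels act independently across receivers and time. A receiver is \emph{noiseless} if $W_i$ is the identity, and \emph{noisy} otherwise. We write $X_\Omega$ and $Y_\Omega$ for all inputs and outputs of the nodes in $\Omega$. Every finite-input memoryless network with conditionally independent node outputs has this form.

The cut-set bound and the min-cut under independent inputs are
\begin{align*}
\bar C&=\sup_{p(x_\V)}\ \min_{\Omega\in\Gamma} I(X_\Omega;Y_\Oc|X_\Oc),\\
C^\circ&=\sup_{p(q)\prod_u p(x_u|q)}\ \min_{\Omega\in\Gamma} I(X_\Omega;Y_\Oc|X_\Oc,Q),
\end{align*}
where $Q$ is finite-valued. Always $C^\circ\le\bar C$. If all receivers are noiseless, then $C^\circ$ is achievable \cite{ADT,NNC}, so it is the natural benchmark for the cost of noise.

If the $\varphi_i$ are linear over a finite field and the $W_i$ are additive-noise or erasure channels, then $C^\circ=\bar C$. Indeed, each cut value is then concave in $p(x_\V)$ and invariant under translations of $X_\V$, so the uniform law maximizes it.

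\subsection{Coding}

In a code of length $n$, the inputs of $s$ are functions of a uniform message. The input of any other node at time $t$ is a function of its outputs before time $t$. Each destination decodes from its own outputs. The multicast capacity $C$ is the supremum of the rates at which the probability of an error at some destination can tend to zero. It satisfies $C\le\bar C$ \cite{EK}. We use the following coding theorem.

\begin{lemma}[Noisy network coding {\cite[Theorem 2]{NNC}}]\label{lem:nnc}
Suppose all alphabets are finite and the node outputs are conditionally independent given $X_\V$. For every law $p(q)\prod_v p(x_v|q)p(\hat y_v|y_v,q)$,
\[
C\ge\min_{\Omega\in\Gamma}\bigl\{I(X_\Omega;\Yh_\Oc|X_\Oc,Q)-I(Y_\Omega;\Yh_\Omega|X_\V,Q)\bigr\}.
\]
\end{lemma}

The statement in \cite{NNC} also includes a destination output $Y_d$ in the first term, which can only increase it. It conditions the second term on $(\Yh_\Oc,Y_d)$, which has no effect here.

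\section{General relay networks}\label{sec:general}

Let $S\sim p$ and $Y\sim W(\cdot|S)$. Define
\[
\sigma(W,p)=\inf_{S\to Y\to\Yh}\max\bigl\{I(Y;\Yh|S),\,I(S;Y|\Yh)\bigr\},\qquad
\sigma(W)=\sup_p\sigma(W,p),
\]
where $\Yh$ is finite-valued. A constant $\Yh$ shows that $\sigma(W)$ is finite. The infimum selects one point of the conditional entropy, or information bottleneck, curve of \cite{WW}. Our main result is the following.

\begin{theorem}\label{th:general}
a) Every general network satisfies
\[
C\ge C^\circ-\sum_i\sigma(W_i).
\]
b) For every channel $W$ and every $\epsilon>0$ there is an integer $N_0$ with the following property. For every $N\ge1$ there is an acyclic network with one destination, whose noisy receivers are $N$ copies of $W$ and $N_0$ erasure channels, such that
\[
C\le C^\circ-N\bigl(\sigma(W)-\epsilon\bigr)+2 .
\]
\end{theorem}

The choice $\Yh=Y$ gives $\sigma=0$ for a noiseless receiver and $\sigma\le1$ for an erasure channel on any alphabet. For the networks in b), the two bounds therefore differ by at most $N\epsilon+N_0+2$.

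\begin{corollary}\label{cor:iff}
Let $\mathcal F$ be a family of channels that contains all erasure channels. The inequality
\[
C\ge C^\circ-\kappa\cdot(\text{number of noisy receivers})
\]
holds for every network whose noisy receivers lie in $\mathcal F$ if and only if $\kappa\ge\sup_{W\in\mathcal F}\sigma(W)$.
\end{corollary}

\begin{IEEEproof}
Sufficiency is part a). Part b) gives $\kappa(N+N_0)\ge N(\sigma(W)-\epsilon)-2$. Let $N\to\infty$ and then $\epsilon\to0$.
\end{IEEEproof}

The next proposition, proved in Appendix A, evaluates $\sigma$ in three cases.

\begin{proposition}\label{prop:values}
a) A channel with finite output alphabet has $\sigma(W)=0$ if and only if any two of its rows $W(\cdot|s)$ are equal or have disjoint supports.

b) The binary symmetric channel with crossover probability $\alpha\le\frac12$ has $\sigma=h_2(2\alpha(1-\alpha))-h_2(\alpha)$.

c) For the real Gaussian channel, the supremum of $\sigma$ over all finite input constellations is $\frac12$.
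\end{proposition}

\begin{remark}
By a), every discrete channel that is not equivalent to a deterministic one causes a gap linear in $N$. For the binary symmetric channel, the network constructed below can be taken linear over $\mathbb F_2$. Thus b) is the exact asymptotic worst-case gap per receiver to the cut-set bound $\bar C$ of linear networks with erasures and binary symmetric noise.
\end{remark}

We prove Theorem \ref{th:general} in the next four subsections.

\subsection{Achievable multicast rate}

Fix $p(q)\prod_u p(x_u|q)$ and $\eta>0$. For each $i$ and $q$, choose a kernel from $Y_i$ to $\Yh_i$ for which both terms in the definition of $\sigma$, evaluated given $Q=q$, are below $\sigma(W_i)+\eta$. Rounding a kernel to a fine finite subset of the probability simplex changes these terms arbitrarily little. We may thus assume that the kernels depend on $Y_i$ through a finite-valued function, so Lemma \ref{lem:nnc} applies.

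The subtracted term in Lemma \ref{lem:nnc} is the sum of $I(Y_i;\Yh_i|S_i,Q)$ over the receivers in $\Omega$. The first term falls short of $I(X_\Omega;Y_\Oc|X_\Oc,Q)$ by
\[
I(X_\Omega;Y_\Oc|\Yh_\Oc,X_\Oc,Q)\le I(X_\V;Y_\Oc|\Yh_\Oc,Q)\le\sum_{i\text{ in }\Oc}I(S_i;Y_i|\Yh_i,Q).
\]
For the last step, the law of $Y_\Oc$ given $(X_\V,\Yh_\Oc,Q)$ is $\prod_iP_{Y_i|S_i,\Yh_i,Q}$. The mutual information is at most the mean divergence of this law from $\prod_iP_{Y_i|\Yh_i,Q}$.

Every receiver lies on exactly one side of the cut, so it costs at most $\sigma(W_i)+\eta$. Letting $\eta\to0$ proves part a).

\subsection{Channels with nearly uniform inputs}

We use a continuity property. Let $S,S'$ take values in a finite set $\mathcal S$, and let the laws of $(S,J)$ and $(S',J')$ be within total variation $t\le\frac12$. Conditioning on the event of agreement in a maximal coupling gives
\begin{equation}\label{eq:cont}
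|H(S|J)-H(S'|J')|\le h_2(t)+t\log|\mathcal S|,
\end{equation}
whatever the alphabet of $J$.

\begin{lemma}\label{lem:lsc}
The function $\sigma(W,\cdot)$ is lower semicontinuous.
\end{lemma}

\begin{IEEEproof}
Let $p'\to p$. Fix any kernel from $Y$ to $\Yh$ and change the input law from $p'$ to $p$. The term $I(Y;\Yh|S)$ is a nonnegative linear combination of the input probabilities. It therefore grows by a factor of at most $\max_{s:p(s)>0}p(s)/p'(s)$, which tends to one. By \eqref{eq:cont}, the term $I(S;Y|\Yh)=H(S|\Yh)-H(S|Y)$ changes by $o(1)$, uniformly in the kernel.
\end{IEEEproof}

\begin{lemma}\label{lem:single}
Let $W$ have input alphabet $G$. Let $I_0$ and $\sigma_0$ be the values of $I(S;Y)$ and $\sigma(W,p)$ for uniform $p$. For every $\epsilon>0$ there is $\delta>0$ such that the following holds for all $m$. If $H(S^m)\ge m(\log|G|-\delta)$, $Y^m$ is the output of $m$ uses of $W$ without feedback, and $M$ is a finite-valued function of $Y^m$, then
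\[
\max\bigl\{H(M|S^m),\ mI_0-I(S^m;M)\bigr\}\ge m(\sigma_0-\epsilon).
\]
\end{lemma}

\begin{IEEEproof}
Let $\tau$ be an independent uniform index in $\{1,\dots,m\}$. Put $(S,Y)=(S_\tau,Y_\tau)$ and $J=(M,S^{\tau-1},\tau)$. The chain rule gives
\begin{equation}\label{eq:s1}
I(S^m;M)\le\sum_t I(S_t;M,S^{t-1})\le mI(S;J).
\end{equation}
Given $S_t$, the output $Y_t$ is independent of $(S^m,Y^{t-1})$. Hence
\begin{equation}\label{eq:s2}
H(M|S^m)=\sum_tI(Y_t;M,S^m,Y^{t-1}|S_t)\ge mI(Y;J|S).
\end{equation}
Since $M$ is a function of $Y^m$ and the channel is memoryless,
\[
mH(S|Y,J)\ge\sum_tH(S_t|S^{t-1},Y^m)=H(S^m|Y^m)\ge H(S^m)-mI(S;Y).
\]
It follows that
\begin{equation}\label{eq:s3}
I(S;J|Y)\le H(S)-\tfrac1mH(S^m)\le\delta .
\end{equation}
Also $H(S)\ge\log|G|-\delta$, so the law $p_S$ tends to the uniform law as $\delta\to0$. Below, $o(1)$ refers to this limit and is uniform in $m$, $S^m$, and $M$.

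Generate $\Yh$ from $Y$ with the kernel $P_{J|Y}$. Then $S\to Y\to\Yh$, and $(Y,\Yh)$ has the law of $(Y,J)$. The divergence of $P_{SYJ}$ from $P_{SY\Yh}$ is $I(S;J|Y)$. By \eqref{eq:s3}, Pinsker's inequality, and \eqref{eq:cont}, we get $I(S;\Yh)\ge I(S;J)-o(1)$. Therefore
\begin{align*}
I(Y;\Yh|S)&=I(Y;J)-I(S;\Yh)\le I(Y;J|S)+o(1),\\
I(S;Y|\Yh)&=I(S;Y)-I(S;\Yh)\le I_0-I(S;J)+o(1).
\end{align*}
One of the left sides is at least $\sigma(W,p_S)$, which is at least $\sigma_0-o(1)$ by Lemma \ref{lem:lsc}. Now apply \eqref{eq:s1} and \eqref{eq:s2}.
\end{IEEEproof}

\subsection{A worst-case network}

By Lemma \ref{lem:lsc}, some input law $p$ with rational entries has $\sigma(W,p)\ge\sigma(W)-\epsilon$. Choose a finite cyclic group $G$ and a map $f$ that takes the uniform law on $G$ to $p$. Apply Lemma \ref{lem:single} to the channel $W(\cdot|f(\cdot))$, for which $\sigma_0=\sigma(W,p)$. Let $I_0$ and $\delta$ be as in that lemma. Fix integers $K,B\ge2$ with
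\begin{equation}\label{eq:KB}
K\ge 2\sigma(W)/\delta,\qquad B\ge 2K^2\log|G|/\epsilon .
\end{equation}
Neither depends on $N$. A \emph{packet} is an element of $G^N$ and has size $\Lambda=N\log|G|$. The network is as follows.
\begin{itemize}
\item The source broadcasts $B$ packets per channel use.
\item There are relays $1,\dots,2K$. Each receives every packet through a separate erasure channel with erasure probability $1-1/B$. Thus $N_0=2KB$. Relay $k$ sends one packet $A_k$.
\item Node $a$ receives $(A_1,\dots,A_{2K})$ without noise.
\item Node $b$ has $N$ receivers. They observe the $N$ coordinates of
\[
S=A_1+\dots+A_K
\]
through $W(\cdot|f(\cdot))$.
\item Nodes $a$ and $b$ send $\lceil 2K\Lambda-NI_0\rceil$ and $\lceil NI_0\rceil$ bits, respectively, to the destination without noise.
\end{itemize}

We claim that
\begin{equation}\label{eq:mincut}
C^\circ\ge 2K\Lambda-N\epsilon .
\end{equation}
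Take independent uniform inputs. The value of a cut $\Omega$ is then a sum of three nonnegative terms, one for each hop. If $j$ of the $2K$ relays lie outside $\Omega$, the first term is
\[
B\bigl(1-(1-1/B)^j\bigr)\Lambda\ge\Bigl(j-\frac{j^2}{2B}\Bigr)\Lambda\ge j\Lambda-N\epsilon .
\]
It is also at least $\Lambda\ge NI_0$ when $j\ge1$. There are three cases.
\begin{itemize}
\item If $a\notin\Omega$, the second term is $(2K-j)\Lambda$.
\item If $a,b\in\Omega$, the third term is at least $2K\Lambda$.
\item If $a\in\Omega$ and $b\notin\Omega$, the third term is at least $2K\Lambda-NI_0$. Either $j\ge1$ and the first term is at least $NI_0$, or $j=0$ and the second term equals $NI_0$.
\end{itemize}
This proves \eqref{eq:mincut}.

\subsection{Upper bound}

Consider any code of length $n$ with message $M_0$. Bold letters denote sequences over all $n$ uses. Let ${\bf X}$ be the source codeword and ${\bf O}_k$ everything received by relay $k$. Let $M_a$ and $M_b$ be everything sent by $a$ and $b$. Define $g$ by
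\[
I(M_0;M_a,M_b)=n(2K\Lambda-g).
\]

\begin{lemma}\label{lem:flat}
Every code satisfies $H({\bf S})\ge n\Lambda-2ng/K$.
\end{lemma}

\begin{IEEEproof}
Put $t_j=I({\bf O}_j;{\bf O}_1,\dots,{\bf O}_{j-1})$. The ${\bf O}_k$ are independent and identically distributed given ${\bf X}$, and $I({\bf X};{\bf O}_k)\le n\Lambda$. By data processing,
\[
\sum_{j=1}^{2K}t_j=\sum_{k=1}^{2K}I({\bf X};{\bf O}_k)-I({\bf X};{\bf O}_1,\dots,{\bf O}_{2K})\le ng .
\]
Exchangeability gives $t_{j+1}\ge I({\bf O}_{j+1};{\bf O}_1,\dots,{\bf O}_{j-1})=t_j$. Hence $t_K\le ng/K$.

Data processing also gives $\sum_kH({\bf A}_k)\ge n(2K\Lambda-g)$, and each summand is at most $n\Lambda$. So some $k\le K$ has $H({\bf A}_k)\ge n\Lambda-ng/K$. Let ${\bf A}'$ collect the other $K-1$ summands of ${\bf S}$. Each ${\bf A}_l$ is a function of ${\bf O}_l$, so exchangeability yields $I({\bf A}_k;{\bf A}')\le t_K$. Therefore
\[
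H({\bf S})\ge H({\bf S}|{\bf A}')=H({\bf A}_k)-I({\bf A}_k;{\bf A}')\ge n\Lambda-2ng/K .
\]
\end{IEEEproof}

We now show that
\begin{equation}\label{eq:g}
g\ge N(\sigma(W)-2\epsilon)-2 .
\end{equation}
We may assume $g\le N\sigma(W)$. By Lemma \ref{lem:flat} and \eqref{eq:KB}, the $m=nN$ letters of ${\bf S}$ satisfy the hypothesis of Lemma \ref{lem:single}. Since $M_0\to{\bf S}\to M_b$,
\[
n(2K\Lambda-g)\le H(M_a)+I(M_0;M_b)\le n(2K\Lambda-NI_0+1)+I({\bf S};M_b).
\]
Together with $H(M_b)\le n(NI_0+1)$, this gives
\[
mI_0-I({\bf S};M_b)\le n(g+1),\qquad H(M_b|{\bf S})\le n(g+2).
\]
Lemma \ref{lem:single} yields $g+2\ge N(\sigma_0-\epsilon)$, which implies \eqref{eq:g}.

By Fano's inequality, $C\le2K\Lambda-N(\sigma(W)-2\epsilon)+2$. Comparing with \eqref{eq:mincut} proves part b) with $3\epsilon$ in place of $\epsilon$. This completes the proof of Theorem \ref{th:general}.

\section{Additive-noise relay networks with interference}\label{sec:real}

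We now take the model of \cite{NCL} and allow any noise. The network is a directed graph, possibly with cycles. Node $v$ has the set $\Delta(v)$ of in-neighbors, and $K_v=|\Delta(v)|$. Every edge has its own real input, and
\[
Y_v=\sum_{u\in\Delta(v)}X_{u,v}+Z_v .
\]
The noises are independent across nodes and i.i.d.\ in time, and $Z_v$ has an arbitrary Borel law. Each input sequence on the edge $(u,v)$ has average power at most $P_{u,v}$, where $0<P_{u,v}<\infty$. The capacity of that edge used alone is
\[
c_{u,v}=\sup\bigl\{I(X;X+Z_v):EX^2\le P_{u,v}\bigr\}\in[0,\infty].
\]
With the convention that an empty maximum is zero, define
\begin{equation}\label{eq:link}
\Cl=\min_{\Omega\in\Gamma}\sum_{v\in\Oc}\ \max_{u\in\Delta(v)\cap\Omega}c_{u,v}.
\end{equation}

\begin{theorem}\label{th:real}
For all noise laws and all powers,
\[
\Cl-\sum_v\Bigl(\frac{K_v}{2}\log\frac{\pi eK_v}{6}+3.1\Bigr)\le C\le\bar C\le \Cl+\sum_v\frac12\log(1+K_v^2),
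\]
where the sums run over the nodes with $K_v\ge1$, and $\bar C$ is evaluated under the constraints $EX_{u,v}^2\le P_{u,v}$.
\end{theorem}

Orthogonality of the outgoing links cannot be dropped, even at one node. Appendix B proves the following.

\begin{proposition}\label{prop:bc}
Let a power-constrained source be heard by a relay and a destination through independent copies of a real additive noise. Let the relay have a separate noiseless link of $L/2$ bits to the destination, where $L\ge2$ is even. For a suitable noise law and power, $\bar C-C\ge L/100-4$.
\end{proposition}

\subsection{Upper bound}

We use an inequality in the style of Zamir and Erez \cite{ZE}. Let $X,U,Z$ be independent, let $X$ and $U$ have finite variances, and let $h(U)$ be finite. Then
\begin{align}
I(X;X+Z)&\le I(X,U;X+U+Z)\nonumber\\
&=I(U;U+Z)+I(X;X+U+Z)\nonumber\\
&\le I(U;U+Z)+h(X+U)-h(U).\label{eq:ze}
\end{align}

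Fix a cut and put $S_v=\sum_{u\in\Delta(v)\cap\Omega}X_{u,v}$. Subtracting the known inputs and using independence of the noises, we obtain
\begin{equation}\label{eq:split}
I(X_\Omega;Y_\Oc|X_\Oc)\le\sum_{v\in\Oc}I(S_v;S_v+Z_v).
\end{equation}
If $P$ is the largest power of an edge contributing to $S_v$, then $ES_v^2\le K_v^2P$. Apply \eqref{eq:ze} with $U\sim\mathcal N(0,P)$. The term for $v$ is at most $\max_{u\in\Delta(v)\cap\Omega}c_{u,v}+\frac12\log(1+K_v^2)$, as required.

\subsection{Layered linear codes}

We split each input into layers and let the receiver decode the sum in every layer. Suppose the following are given at each node $v$, with the dependence on $v$ suppressed.
\begin{itemize}
\item A finite vector space $E$ over a prime field $\mathbb F_p$, and laws $\mu_1,\dots,\mu_\ell$ on $E$.
\item Levels $\ell(u)\ge1$ for $u\in\Delta(v)$, with maximum $\ell$, and independent symbols $A_{u,j}\sim\mu_j$ for $j\le\ell(u)$.
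\item Maps from $A_u=(A_{u,1},\dots,A_{u,\ell(u)})$ to inputs $X_{u,v}$ that obey the input constraint symbol by symbol. The law of $Y_v$ must depend on the symbols only through the sums
\[
T_j=\sum_{u:\ell(u)\ge j}A_{u,j},\qquad j=1,\dots,\ell .
\]
\end{itemize}
Define
\[
\rho_{u,v}=I\bigl(A_{u,\ell(u)};Y_v\,\big|\,\text{all other symbols}\bigr)-\sum_{j\le\ell(u)}\bigl(H(T_j)-H(\mu_j)\bigr).
\]

\begin{lemma}\label{lem:layer}
$\displaystyle C\ge\min_{\Omega\in\Gamma}\sum_{v\in\Oc}\max_{u\in\Delta(v)\cap\Omega}\rho_{u,v}$.
\end{lemma}

\begin{IEEEproof}
\emph{Parity checks.} Fix $v$ and $\epsilon>0$, and take $n$ independent copies of all symbols. Put
\[
\beta_j=H(T_{\le j}|Y_v,T_{>j}),\qquad k_j=\lceil n(\beta_j+2\epsilon)/\log p\rceil .
\]
By the chain rule, both are nondecreasing in $j$. Choose independent random linear maps $\Phi_j:E^n\to\mathbb F_p^{k_\ell}$ whose first $k_j$ rows are independent and uniform and whose other rows are zero. The syndrome of input $u$ is
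\[
Q_{u,v}=\sum_{j\le\ell(u)}\Phi_j{\bf A}_{u,j}.
\]
It takes at most $p^{k_{\ell(u)}}$ values. The layers are independent, so for $j=\ell(u)$,
\[
\sum_{i\le j}H(T_i)-\beta_j=I(T_{\le j};Y_v|T_{>j})\ge I(A_{u,j};Y_v|\text{all other symbols}).
\]
Consequently
\begin{equation}\label{eq:rate}
H({\bf A}_u|Q_{u,v})\ge n\sum_{i\le\ell(u)}H(\mu_i)-k_{\ell(u)}\log p\ge n(\rho_{u,v}-2\epsilon)-\log p .
\end{equation}

\emph{Decoding.} From the syndromes, $v$ can compute $\sum_uQ_{u,v}=\sum_j\Phi_j{\bf T}_j$. It looks for the unique tuple ${\bf t}$ with this syndrome such that
\[
P({\bf t}_{\le j}|{\bf Y}_v,{\bf t}_{>j})\ge2^{-n(\beta_j+\epsilon)}\quad\text{for all }j .
\]
The true tuple passes this test with probability tending to one, by the law of large numbers. At most $2^{n(\beta_j+\epsilon)}$ passing tuples have $j$ as their highest incorrect layer. For each of them, the first $k_j$ entries of $\sum_i\Phi_i({\bf t}_i-{\bf T}_i)$ are uniform. So an incorrect tuple is accepted with probability at most $\ell2^{-n\epsilon}$. We fix maps for which the estimate $\hat{\bf T}^{(v)}$ of ${\bf T}^{(v)}=({\bf T}_1,\dots,{\bf T}_\ell)$ has error probability tending to zero.

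\emph{The network code.} Regard $n$ channel uses as one use of a new network, whose input on each edge is the block ${\bf A}_u$. Draw these blocks independently on all edges, and let the time-sharing variable $Q$ be the collection of all syndromes. Given $Q$, the edge inputs remain independent. Let the output of $v$ be the finite list of its estimates for all values of $Q$, and set $\Yh_v=\hat{\bf T}^{(v)}$.

Apply Lemma \ref{lem:nnc}. By Fano's inequality, the subtracted term is at most $\sum_vH(\hat{\bf T}^{(v)}|{\bf T}^{(v)})=o(n)$. The tuples ${\bf T}^{(v)}$ are functions of disjoint sets of edge inputs, so by Fano's inequality again the first term is at least
\[
\sum_{v\in\Oc}H({\bf T}^{(v)}|X_\Oc,Q)-o(n).
\]
For $u\in\Delta(v)\cap\Omega$, the tuple ${\bf T}^{(v)}$ and the other inputs to $v$ determine ${\bf A}_u$. The summand for $v$ is therefore at least $H({\bf A}_u|Q_{u,v})$. Use \eqref{eq:rate}, divide by $n$, and let $n\to\infty$ and $\epsilon\to0$.
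\end{IEEEproof}

\subsection{Achievable multicast rate}

Fix $v$. Round each $\sqrt{P_{u,v}}$ down to an integer power of two. Let $r_1<\dots<r_\ell$ be the distinct results, so that $\ell\le K_v$. Define $\ell(u)$ by $r_{\ell(u)}\le\sqrt{P_{u,v}}<2r_{\ell(u)}$. Let $\eta\le r_1$ be a power of two, put $m_j=r_j/\eta$, and take a prime $p>K_vm_\ell$. Let $\mu_j$ be uniform on $\{0,\dots,m_j-1\}\subset\mathbb F_p$, and send
\[
X_{u,v}=\eta\sum_{j\le\ell(u)}\Bigl(A_{u,j}-\frac{m_j-1}{2}\Bigr).
\]
Then $|X_{u,v}|\le\sum_{j\le\ell(u)}r_j/2<r_{\ell(u)}$, so the power constraint holds. No layer sum wraps around modulo $p$, so Lemma \ref{lem:layer} applies.

An integer variable of variance $\nu$ has entropy at most $\frac12\log(2\pi e(\nu+\frac1{12}))$. Since $T_j$ has variance at most $K_v(m_j^2-1)/12$,
\begin{equation}\label{eq:carry}
H(T_j)-H(\mu_j)\le\frac12\log\frac{\pi eK_v}{6}.
\end{equation}
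The mutual information in $\rho_{u,v}$ equals $I(\eta A;\eta A+Z_v)$ with $A\sim\mu_{\ell(u)}$. As $\eta\to0$, the variable $\eta A$ converges in law to a variable $U$ uniform on $[0,r_{\ell(u)}]$. Mutual information is lower semicontinuous under weak convergence, so the lower limit of this term is at least $I(U;U+Z_v)$. By \eqref{eq:ze} and $P_{u,v}<4r_{\ell(u)}^2$,
\begin{equation}\label{eq:shape}
c_{u,v}\le I(U;U+Z_v)+\frac12\log\Bigl(2\pi e\cdot\frac{49}{12}\Bigr)\le I(U;U+Z_v)+3.1 .
\end{equation}
Insert \eqref{eq:carry} and \eqref{eq:shape} into Lemma \ref{lem:layer} and let $\eta\to0$. This proves the lower bound of Theorem \ref{th:real}, including when some $c_{u,v}$ are infinite.

\section{Linear finite-field networks with interference}\label{sec:finite}

Consider the same graph model with
\[
Y_v=\sum_{u\in\Delta(v)}G_{u,v}X_{u,v}+Z_v ,
\]
where the $G_{u,v}$ are matrices over a finite field and the noise vector $Z_v$ has an arbitrary law. Call the gains \emph{nested} if, at each $v$, the column spaces of the $G_{u,v}$ are totally ordered by inclusion. Scalar gains, as in \cite{NCL}, are nested. So are the shift matrices that model unequal link strengths in \cite{ADT}. Let $U_{u,v}$ be uniform on the column space of $G_{u,v}$ and independent of $Z_v$, and define $\Cl$ by \eqref{eq:link} with
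\[
c_{u,v}=H(U_{u,v}+Z_v)-H(Z_v).
\]

\begin{theorem}\label{th:finite}
For nested gains and arbitrary noise laws, $C=\bar C=\Cl$.
\end{theorem}

\begin{remark}
Suppose a node receives $N$ bits, each flipped independently with probability $\alpha$. With orthogonal outgoing links and nested gains, this noise creates no gap to the cut-set bound. In a general linear network with erasures, it can create a gap of nearly $N\bigl(h_2(2\alpha(1-\alpha))-h_2(\alpha)\bigr)$ bits for large $N$, by Theorem \ref{th:general}.
\end{remark}

\subsection{Upper bound}

Inequality \eqref{eq:split} holds with $S_v=\sum_{u\in\Delta(v)\cap\Omega}G_{u,v}X_{u,v}$. This vector lies in the largest of the contributing column spaces. If $U$ is an independent uniform vector in that space, then
\[
H(S_v+Z_v)\le H(S_v+U+Z_v)=H(U+Z_v).
\]
Hence $\bar C\le\Cl$.

\subsection{Achievability}

In Lemma \ref{lem:layer}, let $\mu_1,\dots,\mu_\ell$ be uniform on the distinct column spaces at $v$, in increasing order. Let $\ell(u)$ be the index of the column space of $G_{u,v}$. Choose $X_{u,v}$ so that $G_{u,v}X_{u,v}=\sum_{j\le\ell(u)}A_{u,j}$, which is possible because the spaces are nested. Each $T_j$ has law $\mu_j$. Thus $\rho_{u,v}=c_{u,v}$ and $C\ge\Cl$.

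\section{Conclusion}\label{sec:concl}

In the worst case over general relay networks, a receiver with channel $W$ costs $\sigma(W)$ bits, and noisy network coding attains this cost. In the additive networks with interference studied here, layered linear codes make the gap independent of the noise.

Two questions about constants remain. The converse uses modular sums and a bounded number of erasure channels, so it does not determine the best constant for networks made only of linear Gaussian channels. Also, the gap in Theorem \ref{th:real} is of order $K_v\log K_v$ per node, whereas \cite{NCL} obtains $\log K_v$ for Gaussian noise. We do not know whether the larger order is necessary for general noise.

\appendix

\subsection{Proof of Proposition \ref{prop:values}}

a) Join $s$ to $y$ when $W(y|s)>0$, and let $J$ be the connected component containing $(S,Y)$. It is a function of $S$ and also of $Y$. If the rows are equal or disjoint, then $\Yh=J$ makes both terms zero for every input law.

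Conversely, let $\sigma(W)=0$ and let $S$ be uniform. The support lemma \cite{EK} bounds the alphabet of $\Yh$, so the infimum is attained. Then $P_{\Yh|S=s}=P_{\Yh|Y=y}$ whenever $W(y|s)>0$. Thus $\Yh$ is independent of $(S,Y)$ given $J$, and
\[
0=I(S;Y|\Yh)\ge I(S;Y|\Yh,J)=I(S;Y|J).
\]
So all rows in one component are equal.

b) Write $Y=S+Z$ over $\mathbb F_2$ and $\alpha*\beta=\alpha(1-\beta)+\beta(1-\alpha)$. Take $\Yh=Y+Z'$, where $Z'$ is an independent copy of $Z$. Since $H(\Yh)\ge H(Y)$, both terms are at most $h_2(\alpha*\alpha)-h_2(\alpha)$ for every input law.

For the reverse inequality, let $S$ be uniform and $\Yh$ arbitrary, and write $H(Y|\Yh)=h_2(\beta)$ with $\beta\le\frac12$. Now $Z$ is independent of $(Y,\Yh)$, so Mrs.\ Gerber's lemma \cite{WZ} gives $H(S|\Yh)\ge h_2(\alpha*\beta)$. Hence
\[
I(Y;\Yh|S)\ge h_2(\alpha*\beta)-h_2(\beta),\qquad I(S;Y|\Yh)\ge h_2(\alpha*\beta)-h_2(\alpha).
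\]
The first bound is the information that a binary symmetric channel with crossover $\beta$ carries about a Bernoulli$(\alpha)$ input, so it is nonincreasing in $\beta$. The second is nondecreasing. They meet at $\beta=\alpha$.

c) Let $Y=S+Z$ with $Z\sim\mathcal N(0,1)$. For an independent copy $Z'$, we have $I(Y;Y+Z'|S)=\frac12$ and $I(S;Y)-I(S;Y+Z')\le\frac12$. Fine quantizations of $Y+Z'$ give $\sigma\le\frac12$.

For the reverse inequality, write $Z=Z_1+Z_2$ with independent Gaussian summands of variances $t$ and $1-t$, and put $X=S+Z_1$. Courtade's strong entropy power inequality \cite{Cou} states that, for $X$ of finite variance, $Y=X+Z_2$, and $X\to Y\to\Yh$,
\[
2^{2(h(Y)-I(X;\Yh))}\ge2^{2(h(X)-I(Y;\Yh))}+2^{2h(Z_2)} .
\]
Since $I(X;\Yh)\ge I(S;\Yh)$, this gives
\[
1\ge2^{2(h(X)-h(Y))}\,2^{-2I(Y;\Yh|S)}+(1-t)\,2^{-2I(S;Y|\Yh)} .
\]
So $2^{2\sigma}\ge2^{2(h(X)-h(Y))}+1-t$. Let $S$ run through finite-valued variables of variance at most $P$ that converge in law to $\mathcal N(0,P)$. Lower semicontinuity of $I(S;X)$ and the Gaussian bound on $h(Y)$ give
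\[
\liminf2^{2(h(X)-h(Y))}\ge\frac{P+t}{P+1}.
\]
Let $P\to\infty$ and $t\to0$. \hfill$\Box$

\subsection{Proof of Proposition \ref{prop:bc}}

The converse follows the concentration approach to relay channels of \cite{Zhang,WOX}. Put $F(\xi)=\sum_{i=0}^{L-1}3^i\xi_i$. Let $Z=F(\xi)+U$, where the $\xi_i$ are independent fair bits and $U$ is an independent uniform variable on $[0,1)$. Take power $P=9^L$. The destination sees $Y=X+Z$, and the relay sees $Y'=X+F(\xi')+U'$.

Let $X$ be uniform on $\{0,\dots,3^L-1\}$. Then $I(X;Y)\ge L\log3-L$. Balanced ternary expansions are unique, so $H(F(\xi)-F(\xi'))=3L/2$, and hence
\[
I(X;Y,Y')\ge L\log3+3L/2-2L .
\]
The two cuts give $\bar C\ge L\log3-L/2$.

Now consider any code, and let $M$ be everything sent by the relay. By Fano's inequality,
\[
nR\le I({\bf X};{\bf Y})+I({\bf X};M|{\bf Y})+o(n).
\]
Since $h(Z)=L$ and ${\rm Var}\,Z\le P/9$, the first term is at most $n(L\log3-L+2.2)$.

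Let $\theta$ be the vector of fractional parts of ${\bf Y}'$. It is uniform and independent of $({\bf X},{\bf Y},\boldsymbol\xi')$, and ${\bf Y}'$ is a function of $({\bf X},\theta,\boldsymbol\xi')$. Put $na=H(M|{\bf X},\theta)=I(\boldsymbol\xi';M|{\bf X},\theta)$. Then
\[
I({\bf X};M|{\bf Y})\le I({\bf X};M|{\bf Y},\theta)=H(M|{\bf Y},\theta)-na .
\]
If $a\ge L/100$, this is at most $0.49nL$.

Suppose $a<L/100$. Marton's inequality \cite{Marton} states that a law on $\{0,1\}^k$ with divergence $d$ bits from the uniform law can be coupled to it with expected Hamming distance at most $\sqrt{kd\ln2/2}$. Apply it to $\boldsymbol\xi'$ given $({\bf X},\theta,M)$, and use Jensen's inequality. We obtain a uniform $\tilde{\boldsymbol\xi}$, independent of $({\bf X},\theta,M)$, that differs from $\boldsymbol\xi'$ in an expected fraction of at most $\sqrt{\ln2/200}<0.06$ of the $nL$ bits.

Put $\tilde{\bf Y}={\bf X}+F(\tilde{\boldsymbol\xi})+\tilde{\bf U}$ with a fresh uniform $\tilde{\bf U}$. Then $(M,\theta,\tilde{\bf Y})$ has the law of $(M,\theta,{\bf Y})$. Given $\tilde{\bf Y}$, $\theta$, and $\boldsymbol\xi'-\tilde{\boldsymbol\xi}$, each coordinate of ${\bf Y}'$ has at most two possible values. Therefore
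\[
H(M|{\bf Y},\theta)\le n+nL\bigl(h_2(0.06)+0.06\bigr)\le n+0.49nL .
\]
Both cases give $C\le L\log3-0.51L+3.2$, and the claim follows. \hfill$\Box$

\end{document}
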